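\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\odd}{{\ensuremath{\it odd}}}

\title{A short proof of the matching-bounds for 1-planar graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Biedl and Wittnebel showed that sufficiently large simple 1-planar graphs with minimum degree 3, 4 and 5 have matchings of size at least $\frac{n+12}{7}$, $\frac{n+4}{3}$ and $\frac{2n+3}{5}$, respectively. Their proof rests on a bound for independent sets, which they obtained by augmenting a drawing with parallel edges and new vertices and then distributing charges. In this paper, we give a shorter proof that needs neither the augmentation nor the charges. We order the independent set at random, let the earlier vertex keep its edge at every crossing, and apply Euler's formula to what remains. The bounds and the thresholds on $n$ are unchanged.
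\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A classical question of matching theory asks how large a matching is guaranteed in a given class of graphs. Large minimum degree alone does not force a matching of linear size, but it does so for graphs with suitable drawings. For planar graphs, the tight bounds were found by Nishizeki and Baybars \cite{NB79} in 1979. Forty years later, Biedl and Wittnebel \cite{BW22} turned to Ringel's 1-planar graphs \cite{Ringel65}, where each edge may be crossed once. The purpose of this paper is to give a simpler proof of their result:

\begin{theorem}[Biedl and Wittnebel \cite{BW22}]
\label{thm:main}
Let $G$ be a simple 1-planar graph with $n$ vertices and minimum degree $\delta$. A maximum matching $M$ of $G$ satisfies
\begin{enumerate}
\itemsep -2pt
\item $|M|\geq \frac{n+12}{7}$ if $\delta=3$ and $n\geq 7$,
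\item $|M|\geq \frac{n+4}{3}$ if $\delta=4$ and $n\geq 20$,
\item $|M|\geq \frac{2n+3}{5}$ if $\delta=5$ and $n\geq 21$.
\end{enumerate}
\end{theorem}

Each bound is attained by infinitely many graphs \cite{BW22}. Tight bounds for $\delta=6$ and $\delta=7$ were later found by Huang, Ouyang and Dong \cite{HOD22} and by Chen and Li \cite{CL26}.

The difficulty of Theorem~\ref{thm:main} lies in bounding the size of an independent set in terms of its degrees. The proof in \cite{BW22} saturates the drawing with uncrossed and possibly parallel edges, inserts auxiliary vertices into some regions, and puts charges on three kinds of edges. Vertices of degree 3 require an analysis of the regions around them, to show that they receive charge from an auxiliary vertex. Biedl, Bose and Miraftab \cite{BBM24} gave a version of this scheme without auxiliary vertices. It suffices for $\delta=4$, but it gives no useful bound for vertices of degree 3, which matter for both $\delta=3$ and $\delta=5$. Biedl and Klute \cite{BK20} reproved the case $\delta=3$ with augmenting paths, but they rely on the independent-set bounds of \cite{BW22}, as do Chen and Li. The edge-bound for unbalanced bipartite 1-planar graphs in \cite{HOD21} is strong enough for $\delta=3$, but not for $\delta=4$.

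Our proof resolves the crossings by a random order of the independent set. A vertex of degree 3 then competes with at most two others, so it keeps all its edges with probability at least $\frac13$. This one remark replaces the auxiliary vertices, the analysis of regions and the charges. All our graphs remain simple, and we use only the Tutte-Berge formula, the Jordan curve theorem and the edge-bound for planar bipartite graphs.

Several ingredients are borrowed. The reduction to independent sets is that of \cite{NB79,BW22}. From \cite{BW22} we also take the idea of deleting one edge per crossing, and that of drawing a curve along a crossing, in particular at the middle one of three consecutive crossed edges. Minimizing crossings and cutting a drawing along a closed curve are standard; see e.g.~\cite{CL26}. Random orders are familiar from the proof of the Caro-Wei bound \cite{AS16}, and random planar subgraphs from proofs of the Crossing Lemma; see \cite{Cross26} for one that orders the edges at random. To our knowledge, they have not been applied to the present problem before.

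\paragraph{Preliminaries}
All graphs are finite and simple. For a vertex-set $S$ of a graph $G$, we write $\odd(G\setminus S)$ for the number of components of $G\setminus S$ with an odd number of vertices. A component with one vertex is a {\em singleton}.

\begin{theorem}[Tutte-Berge \cite{Berge58}]
\label{thm:TB}
Every $n$-vertex graph $G$ has a vertex-set $S$ such that its maximum matchings have exactly $\frac12\big(n-(\odd(G\setminus S)-|S|)\big)$ edges.
\end{theorem}

\paragraph{Planar and 1-planar graphs}
As in \cite{BW22}, drawings are {\em good}: edges are simple curves that avoid all vertices other than their ends, and two edges share at most one point, which is a common end or a proper crossing. A drawing is {\em 1-planar} if each edge is crossed by at most one other edge, and a graph is {\em 1-planar} if it has such a drawing. By Euler's formula, a planar bipartite graph with $N\geq 3$ vertices has at most $2N-4$ edges. We use this in the following form.

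\begin{observation}
\label{obs:planar}
In a planar bipartite graph with sides $S$ and $T$, where $|S|\geq 2$,
$$\sum_{t\in T}\max\{\deg(t)-2,\,0\}\leq 2|S|-4.$$
\end{observation}
\begin{proof}
Delete from $T$ all vertices of degree at most 2, which leaves the sum unchanged. If $T$ is now empty, the claim holds by $|S|\geq 2$. Otherwise $\sum_{t\in T}\deg(t)\leq 2(|S|+|T|)-4$, and we subtract $2|T|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds on the matching-size}

By Theorem~\ref{thm:TB}, we must show that $G\setminus S$ cannot have too many small components. Their vertices have many neighbours in $S$, so for planar graphs Observation~\ref{obs:planar} does the job. We first prove its counterpart for 1-planar graphs and then deduce Theorem~\ref{thm:main}.

\subsection{Independent sets in 1-planar graphs}

Define the {\em weight} of a vertex $t$ of degree at least 3 as
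$$w(t)=\tfrac13 \ \text{ if } \deg(t)=3,\qquad w(t)=1 \ \text{ if } \deg(t)=4,\qquad w(t)=\tfrac32 \ \text{ if } \deg(t)\geq 5.$$

\begin{lemma}
\label{lem:bipartite}
Let $H$ be a bipartite 1-planar graph with sides $S$ and $T$, where $|S|\geq 2$ and all vertices in $T$ have degree at least 3. Then $\sum_{t\in T}w(t)\leq 2|S|-4$.
\end{lemma}

\begin{proof}
Suppose not. Among all 1-planar drawings of all counterexamples, choose a drawing $\Gamma$ with the fewest crossings, and let $H$ be its graph.

Consider an edge $e=(t,s)$ that is crossed by an edge $(t',s')$ at a point $x$, where $t,t'\in T$. The pieces of these edges from $t$ to $x$ and from $x$ to $s'$ have no other crossing, and they are consecutive around $x$. Running alongside them gives a curve from $t$ to $s'$ that leaves $t$ next to $e$ and meets $\Gamma$ only at its ends. We call it the {\em shortcut} of $e$.

\medskip\noindent{\bf Step 1: Every $t\in T$ has an uncrossed edge.}
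It suffices to show that if an edge $e$ at $t$ has a shortcut ending at $s'$, then $(t,s')$ is an uncrossed edge of $H$. If $(t,s')$ is not an edge, then delete $e$ and insert $(t,s')$ along the shortcut. If $(t,s')$ is a crossed edge, then redraw it along the shortcut. In both cases the graph stays simple and bipartite, the degrees in $T$ are unchanged, and a crossing disappears. This contradicts the choice of $\Gamma$.

\medskip\noindent{\bf Step 2: Every $t\in T$ with $\deg(t)\geq 4$ has two uncrossed edges.}
Assume that $e_0=(t,r)$ is the only one, and let $e_1,e_2,e_3$ be the next three edges around $t$. By Step~1 the shortcut of $e_2$ ends at $r$, so it forms with $e_0$ a simple closed curve $C$ that no edge crosses. The edges $e_1$ and $e_3$ leave $t$ on different sides of $C$, hence each side contains a vertex of $S\setminus\{r\}$.

Deleting $t$ therefore leaves two graphs, one on each side of $C$, that share only $r$. They contain subsets $S',S''$ of $S$ with $|S'|,|S''|\geq 2$ and $|S'|+|S''|=|S|+1$, and the remaining vertices of $T$ keep their degrees. Both are drawn with fewer crossings than $\Gamma$, so both satisfy the lemma. The total weight of $T$ is hence at most
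$$(2|S'|-4)+(2|S''|-4)+w(t)\;\leq\; 2|S|-6+\tfrac32\;<\;2|S|-4,$$
a contradiction.

\medskip\noindent{\bf Step 3: Order $T$ at random.}
Choose a linear order of $T$ uniformly at random. Two crossing edges have different ends in $T$; delete the edge whose end comes later. The resulting graph is planar. Let $k(t)$ be the degree of $t$ in it, and set $X(t)=\max\{k(t)-2,0\}$. We claim that $\mathbb{E}[X(t)]\geq w(t)$ for all $t\in T$.
\begin{itemize}
\item If $\deg(t)=3$, then by Step~1 at most two edges cross edges of $t$. With probability at least $\frac13$, vertex $t$ precedes their ends in $T$, and then $X(t)=1$.
\item If $\deg(t)=d\geq 4$, then by Step~2 two edges of $t$ always survive, and each of the others survives with probability at least $\frac12$. So $\mathbb{E}[X(t)]\geq \frac{d-2}{2}\geq w(t)$.
\end{itemize}
Observation~\ref{obs:planar} gives $\sum_{t\in T}X(t)\leq 2|S|-4$ for every order. Taking expectations shows that $H$ is not a counterexample.
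\end{proof}

\subsection{Matching-bounds}

What remains is the count of odd components from \cite{NB79,BW22}, which we do for all three values of $\delta$ at once.

\begin{proof} (of Theorem~\ref{thm:main})
Let $S$ be the set from Theorem~\ref{thm:TB}, and write $s=|S|$ and $q=\odd(G\setminus S)$. Define
$$b_3=\frac{5n-24}{7},\qquad b_4=\frac{n-8}{3},\qquad b_5=\frac{n-6}{5}.$$
The claimed matching-size is $\frac12(n-b_\delta)$, so we must show that $q-s\leq b_\delta$.

Assume first that $s\geq 2$, and let $c_i$ be the number of components of $G\setminus S$ with $i$ vertices. Let $T$ consist of the singletons and, if $\delta=5$, also of the vertices in components of size 3. The former have at least $\delta$ neighbours in $S$ and the latter at least 3. So Lemma~\ref{lem:bipartite} applies to the bipartite graph formed by $S$, $T$ and the edges between them. In each line below, the first inequality is from the lemma. The second holds because the odd components have at most $n-s$ vertices in total, as one sees by comparing what each of them contributes to the two sides.
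$$
\begin{array}{lll}
\delta=3:\quad & \frac13c_1\leq 2s-4,\qquad & 7q\leq 5(n-s)+2c_1\leq 5n+7s-24,\\[1ex]
\delta=4: & c_1\leq 2s-4, & 3q\leq (n-s)+2c_1\leq n+3s-8,\\[1ex]
\delta=5: & \frac32c_1+c_3\leq 2s-4,\qquad & 5q\leq (n-s)+4c_1+2c_3\leq n+5s-12.
\end{array}
$$
In all three cases $q-s\leq b_\delta$.

Now assume that $s\leq 1$. Every component of $G\setminus S$ has at least $\delta+1-s$ vertices.
\begin{itemize}
\item If $s=0$, then odd components have at least $5,5,7$ vertices for $\delta=3,4,5$, so $q-s$ is at most $\frac n5,\frac n5,\frac n7$. This is at most $b_\delta$ for $n\geq 7$, $n\geq 20$ and $n\geq 21$, respectively.
\item If $s=1$, then odd components have at least $3,5,5$ vertices, so $q-s$ is at most $\frac{n-4}{3},\frac{n-6}{5},\frac{n-6}{5}$. This is at most $b_\delta$ for $n\geq 6$, for $n\geq 11$ and for all $n$, respectively. \qedhere
\end{itemize}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
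\section{Other bounds on independent sets}

The proof of Theorem~\ref{thm:main} is complete. However, \cite{BW22} states two independent-set bounds that go beyond what the theorem needs, and these have been used elsewhere \cite{BK20,BBM24,CL26}. We note here that our argument yields both. Let $T$ be a non-empty independent set in a 1-planar graph, with all degrees in $T$ at least 3, and let $S$ be the set of all other vertices. Deleting the edges within $S$ gives the setting of Lemma~\ref{lem:bipartite}.

\subsection{Vertices of higher degree}

The first bound \cite[Lemma~4]{BW22} says that Lemma~\ref{lem:bipartite} remains true if vertices of degree $d\geq 4$ have weight $\frac{d-2}{2}$. To prove it, also allow vertices of degree at most 2 in $T$, with weight 0. Then a vertex of any degree $d$ has weight at least $\frac{d-2}{2}-\frac16$.

Steps~1 and~3 need no change. In Step~2, delete only $e_0$, and give each of the two graphs a copy of $t$ with the edges on its side of $C$. Both graphs have fewer crossings than $\Gamma$, since one misses $e_1$ and the other misses $e_3$. If $\deg(t)=d$, then the degrees of the two copies sum to $d-1$, so their weights sum to at least $\frac{d-5}{2}-\frac13$. We lose weight at most $\frac{11}{6}<2$, and obtain the same contradiction.

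\subsection{Crossing-weighted degrees}

Fix a 1-planar drawing, and let $u(t)$ be the number of uncrossed edges at $t$. The second bound \cite[Lemma~5]{BW22} says that Lemma~\ref{lem:bipartite} holds with the weights
$$\max\Big\{\frac13,\ \frac{\deg(t)+u(t)-4}{2}\Big\}.$$
Here Step~2 is not needed. Delete the edges within $S$ and then apply the two operations of Step~1 as long as possible. This keeps $\deg(t)$, does not decrease $u(t)$, and ends with $u(t)\geq 1$ for all $t\in T$. In Step~3 we have $\mathbb{E}[X(t)]\geq \mathbb{E}[k(t)]-2=\frac12(\deg(t)+u(t)-4)$. This is at least $\frac12$ if $\deg(t)\geq 4$, while $\mathbb{E}[X(t)]\geq\frac13$ holds as before if $\deg(t)=3$. The bound now follows from Observation~\ref{obs:planar}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}

The known proofs for minimum degree 6 and 7 \cite{HOD22,CL26} are much longer than the one given here. In those cases one must count components whose vertices each have at most two neighbours in $S$, and Lemma~\ref{lem:bipartite} says nothing about them. Can these proofs be shortened by ordering entire components at random?

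The random order also extracts a planar subgraph when edges are crossed more than once, but shortcuts need no longer exist. Is there a substitute for Steps~1 and~2 that leads to tight matching-bounds for 2-planar graphs, as asked for in \cite{BW22}?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
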